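\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2em,noitemsep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\hole}{\mathscr{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Asymptotic behaviour of the heat equation outside an arbitrary closed set.
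A universal estimate and the threshold for the asymptotic profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key words and phrases:} Heat equation, unbounded domains, bounded initial data,
asymptotic profile, ratio limit theorem, Davies' conjecture, capacity.\\
{\bf Mathematical Subject Classification 2020:} 35K05, 35K08, 35B40, 31B15, 60J65.

\begin{abstract}
We study the heat equation with Dirichlet conditions outside an arbitrary closed subset of $\RN$,
possibly unbounded and with no regularity. We prove a sharp two-point estimate for bounded
solutions, with a constant that depends neither on the hole nor on the dimension. It implies that
whenever mass decays more slowly than in a half-space, by a logarithmic margin, all bounded
solutions share one harmonic profile and Davies' ratio limit conjecture holds. Without that margin
both conclusions can fail, even in a simply connected planar domain. Finally, among holes with at
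most polynomial loss of mass, we characterise those for which solutions behave like a profile times
the solution in the whole space. They are the sets of zero capacity density at infinity.
\end{abstract}

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{eq:heat}
\left\{\begin{aligned}
u_t-\Delta u&=0 &&\text{in }\Omega\times(0,\infty),\\
u&=0 &&\text{on }\partial\Omega\times(0,\infty),\\
u&=u_0 &&\text{in }\Omega\times\{0\},
\end{aligned}\right.
\end{equation}
where $\Omega=\RN\setminus\hole$, $N\geq2$, and the \emph{hole} $\hole$ is any closed set. It may be
unbounded and have infinitely many components, and no regularity is required. We want to know how
much of the large time behaviour is common to all holes, and for which holes it is governed by the
heat flow in $\RN$.

For compact holes the picture is well understood. When $N\geq3$ and the hole is smooth,
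Dom\'inguez-de-Tena and Rodr\'iguez-Bernal \cite[Theorem 4.2]{DR2} proved that a solution with
bounded datum approaches, uniformly in $\Omega$, a fixed harmonic profile times the solution
$u_\RN$ in the whole space. They also treat Robin and Neumann conditions, and deduce that the
complex behaviour found in \cite{VZ} persists outside the hole. For integrable data and for the
heat kernel, see \cite{Her,CMS00,Uch,DR0,DR1,CGQ}.

For unbounded holes the precise results we know of rely on a special geometry. Asymptotic formulas
are available for holes contained in a hyperplane \cite{CMS99} and for domains with conical ends
\cite{CDMPS}. Two-sided bounds are available for Lipschitz and inner uniform domains \cite{Var,GS}.
In general, even the existence of a profile is a known problem. Davies \cite{Dav} conjectured, for
a wide class of operators, that the heat kernel $k$ always has a ratio limit
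\begin{equation}\label{eq:davies}
\lim_{t\to\infty}\frac{k(x,y,t)}{k(x_0,x_0,t)};
\end{equation}
see the survey \cite{Pin} for positive results. The conjecture was disproved for graphs by Kozma
\cite{Koz}, and very recently for manifolds by Li \cite{Li}. We know of no earlier counterexample
for the Dirichlet Laplacian of a Euclidean domain, nor of a positive result that requires only a
lower bound on the mass.

Here we show that there is a threshold, given by the rate $t^{-1/2}$ at which a half-space loses
mass. Let $m(x,t)$ be the solution of \eqref{eq:heat} with $u_0=1$. It is also the mass left at
time $t$ from a unit mass placed at $x$.

The paper is organised as follows. Section \ref{sec:prelim} collects elementary facts about the
kernel. In Section \ref{sec:twopoint} we prove that, \emph{for every closed set} $\hole$, any two
solutions with data $0\leq u_0,v_0\leq1$ satisfy
\begin{equation}\label{eq:intro-two}
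\Big|\sqrt{u(x,t)v(y,t)}-\sqrt{u(y,t)v(x,t)}\Big|\leq\erf\Big(\frac{|x-y|}{4\sqrt t}\Big),
\qquad x,y\in\Omega,\ t>0,
\end{equation}
see Theorem \ref{thm:two}. Equality is attained in $\RN$. Likewise, every bounded solution satisfies
\[
m\,\Big|\nabla\frac um\Big|\leq\frac{\|u_0\|_{L^\infty}}{\sqrt{\pi t}},
\]
which is the sharp gradient bound of the whole space, with the same constant. In particular, if
$\Omega$ is connected and $\sqrt t\,m(x_0,t)\to\infty$, the quotient $u/m$ becomes constant on
compact sets. This can fail when $m$ is of order $t^{-1/2}$.

In Section \ref{sec:profile} we take $\Omega$ connected and prove that if
\begin{equation}\label{eq:intro-mass}
m(x_0,t)\geq t^{-1/2}(\log t)^{\beta}\quad\text{for large }t,\qquad\beta>\max\{1,N/4\},
\end{equation}
then $m(x,t)/m(x_0,t)$ converges to a positive harmonic function $\Phi$. This profile describes the
solutions with bounded or localised data, with explicit rates, and the limit \eqref{eq:davies}
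exists and equals $\Phi(x)\Phi(y)$; see Theorem \ref{thm:profile}. The exponent $1/2$ is optimal.
Theorem \ref{thm:counter} gives, in every dimension $N\geq2$, a domain with
$m(x_0,t)\geq ct^{-1/2}$ in which neither limit exists. So Davies' conjecture is false for
Euclidean domains.

In Section \ref{sec:free} we determine how far the description of \cite{DR2} extends. Among holes
for which $m$ decays at most like a power, $u/m$ is asymptotic to $u_\RN$ for all bounded data
\emph{if and only if} the hole has zero capacity density at infinity; see Theorem \ref{thm:equiv}.
In that case, for every $R>0$,
\[
\sup_{x\in\Omega,\ |x|\leq R\sqrt t}\Big|u(x,t)-\frac{\Phi(x)}{L(t)}\,u_\RN(x,t)\Big|\to0,
\qquad
k(x,y,t)\sim\frac{\Phi(x)\Phi(y)}{L(t)^2\,(4\pi t)^{N/2}},
\]
where $L(t)=\sup_{|x|\leq\sqrt t}\Phi(x)$; see Theorem \ref{thm:free}. These formulas cover at once
compact holes in all dimensions $N\geq2$, infinite circular cylinders and solid paraboloids in
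$\R^3$, and sparse infinite perforations. Two appendices contain auxiliary results.

Unlike \cite{DR2}, we consider only Dirichlet conditions, because \eqref{eq:intro-two} is false for
general Neumann holes (Remark \ref{rem:sharp}). We do not know whether \eqref{eq:intro-mass} can be
weakened to $\sqrt t\,m(x_0,t)\to\infty$. The letters $c,C$ denote positive constants, which may
depend on $\Omega$ and on any parameter shown as a subscript.

\section{Notations and preliminary results}\label{sec:prelim}

Let $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $B_r=B(0,r)$. The heat kernel $k$ of $\Omega$ is the
increasing limit of the Dirichlet kernels of bounded smooth open sets exhausting $\Omega$. It is
symmetric, has the semigroup property, and satisfies $0\leq k(x,y,t)\leq G(x-y,t)$. Functions on
$\Omega$ are extended by zero to the hole, and $\|\cdot\|_p$ is the norm of $L^p(\RN)$. The solution
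of \eqref{eq:heat} and the solution in the whole space are
\[
u(x,t)=S(t)u_0(x)=\int k(x,y,t)u_0(y)\,dy,\qquad u_\RN(\cdot,t)=G(\cdot,t)*u_0 .
\]
Let $X$ be the Brownian motion with generator $\Delta$, and $\tau_E=\inf\{s\geq0:X_s\in E\}$. Then
$k(x,\cdot,t)$ is the density of $X_t$ on the event $\tau_\hole>t$, see \cite{PS}. We put
\[
m(x,t)=\int k(x,y,t)\,dy=\Prob_x(\tau_\hole>t),\qquad \bar m(x,t)=\frac1t\int_0^tm(x,s)\,ds .
\]
In $\Omega$ the function $m$ is positive and nonincreasing in $t$. Hence $m\leq\bar m\leq1$ and
$m(x,t/2)\leq2\bar m(x,t)$.

Except in Section \ref{sec:twopoint}, we assume that $\Omega$ is connected and that $0\in\Omega$.
We then write
\[
m(t)=m(0,t),\qquad\bar m(t)=\bar m(0,t),\qquad\Phi_t(x)=\frac{m(x,t)}{m(t)} .
\]

\begin{lemma}\label{lem:basic}
For $x,y\in\Omega$, $t>0$ and $0<\eps\leq1/2$,
\begin{gather}
m(y,t)\leq C_{x,y}\,m(x,t),\label{eq:harnack}\\
\|k(x,\cdot,t)\|_\infty\leq t^{-N/2}m(x,t/2),\label{eq:sup}\\
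\int k(x,z,t)|z-x|^2\,dz\leq2Nt\,\bar m(x,t),\label{eq:moment}\\
\|k(x,\cdot,t)-m(x,t)G(\cdot-x,t)\|_1\leq2\big(m(x,\eps t)-m(x,t)\big)
+C\sqrt\eps\,\bar m(x,\eps t).\label{eq:gauss}
\end{gather}
\end{lemma}

\begin{proof}
For $t\geq2$, the parabolic Harnack inequality gives $m(y,t)\leq m(y,t-1)\leq C_{x,y}m(x,t)$. For
$t\leq2$, use $m(x,t)\geq m(x,2)>0$. Estimate \eqref{eq:sup} follows from the semigroup property
and $k\leq G$. Estimate \eqref{eq:moment} follows from
$\mathbb E_x|X_{t\wedge\tau_\hole}-x|^2=2N\,\mathbb E_x(t\wedge\tau_\hole)$.

For \eqref{eq:gauss}, let $s=\eps t$ and $F=G(\cdot,t-s)*k(x,\cdot,s)$. Then $F\geq k(x,\cdot,t)$,
so $\|F-k(x,\cdot,t)\|_1=m(x,s)-m(x,t)$. Moreover
\[
\|G(\cdot-z,t-s)-G(\cdot-x,t)\|_1\leq C\big(|z-x|/\sqrt t+\eps\big).
\]
Integrating this against $k(x,z,s)$, and using \eqref{eq:moment} and the Cauchy--Schwarz inequality,
we get $\|F-m(x,s)G(\cdot-x,t)\|_1\leq C\sqrt\eps\,\bar m(x,s)$. The triangle inequality ends the
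proof.
\end{proof}

\section{A two-point estimate for bounded solutions}\label{sec:twopoint}

In this section $\Omega$ is any open set. Bounded solutions have no modulus of continuity
independent of $\Omega$, as a small hole shows. However, a \emph{change of sign} cannot take place
faster than in the whole space.

This principle is familiar from the monotonicity formulas of Alt, Caffarelli and Friedman
\cite{ACF} and Caffarelli \cite{Caf}. We obtain a sharp two-point form of it by doubling the
variables. That method is used for moduli of continuity in \cite{AC}, and is the analytic form of
coupling by reflection \cite{LR}. We apply it to a geometric mean rather than a difference, so that
the boundary plays no role. Geometric means of solutions also appear in Borell's work on the
Pr\'ekopa--Leindler inequality \cite{Bor}.

Let
\[
\psi(r,t)=\erf\Big(\frac r{4\sqrt t}\Big)=\frac2{\sqrt\pi}\int_0^{r/4\sqrt t}e^{-s^2}ds,
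\qquad\text{so that}\qquad\psi_t=4\psi_{rr},\quad\psi\leq\frac r{\sqrt{4\pi t}} .
\]

\begin{proposition}\label{prop:sign}
Let $a,b>0$, $-b\leq w_0\leq a$ and $w=S(t)w_0$. Then
\begin{equation}\label{eq:sign}
w^+(x,t)\,w^-(y,t)\leq ab\,\psi(|x-y|,t)^2,\qquad x,y\in\Omega,\ t>0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} The inequality is preserved by pointwise limits. So we may assume that $\Omega$ is
bounded and smooth and that $w_0\in C_c^\infty(\Omega)$. Then
\[
Z(x,y,t)=\big(w^+(x,t)w^-(y,t)/ab\big)^{1/2}
\]
is continuous on $Q=\overline\Omega\times\overline\Omega\times[0,T]$, for any $T>0$. It is at most
$1$, and it vanishes if $x=y$ or if one of the two points lies on $\partial\Omega$.

Set $\psi(r,0)=1$ for $r>0$ and $\psi(0,0)=0$, so that $\psi$ is lower semicontinuous. It suffices
to show that $Z-\psi(|x-y|,t)-\eps t\leq0$ in $Q$ for every $\eps>0$. If not, this function has a
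positive maximum at some $(x,y,t)$. There $Z>0$, so $x,y\in\Omega$ and $x\neq y$. Also $t>0$, since
$Z\leq1$.

\medskip\noindent{\bf Step 2.} Near that point $Z=f(x,t)g(y,t)$, where $f=\sqrt{w/a}$ and
$g=\sqrt{-w/b}$ are smooth and positive, and
\[
f_t=\Delta f+\frac{|\nabla f|^2}f,\qquad g_t=\Delta g+\frac{|\nabla g|^2}g .
\]
Choose orthonormal coordinates with $e_1=(x-y)/|x-y|$. The first order conditions are
$g\nabla f=\psi_re_1$ and $f\nabla g=-\psi_re_1$. Therefore
\[
Z_t=g\Delta f+f\Delta g+2\psi_r^2/Z .
\]
The second order conditions in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\geq2$, are
\[
gf_{11}+fg_{11}-2f_1g_1\leq4\psi_{rr},\qquad gf_{ii}+fg_{ii}+2f_ig_i\leq0 .
\]
Here $-2f_1g_1=2\psi_r^2/Z$, and $f_i=g_i=0$ for $i\geq2$. Adding these inequalities we obtain
$Z_t\leq4\psi_{rr}=\psi_t$. But $Z_t\geq\psi_t+\eps$ at the maximum, a contradiction.
\end{proof}

We now deduce the estimate announced in the Introduction, together with an averaged version. For a
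probability measure $\nu$ on $\Omega$ we write $u(\nu,t)=\int u(y,t)\,d\nu(y)$.

\begin{theorem}\label{thm:two}
Let $\Omega\subset\RN$ be any open set, $0\leq u_0,v_0\leq1$, $u=S(t)u_0$ and $v=S(t)v_0$. Then
\eqref{eq:intro-two} holds. Moreover, for every $x\in\Omega$ and every probability measure $\nu$ on
$\Omega$,
\begin{equation}\label{eq:two}
\Big|\sqrt{u(x,t)v(\nu,t)}-\sqrt{u(\nu,t)v(x,t)}\Big|^2\leq\frac1{4\pi t}\int|x-y|^2\,d\nu(y).
\end{equation}
\end{theorem}

\begin{proof}
Let $u_1,v_1$ be the values at $(x,t)$ and $u_2,v_2$ the values at $(\nu,t)$. Replacing each datum
$f$ by $(1-\eps)f+\eps$, we may assume that the four numbers are positive. By symmetry we may assume
$u_1/v_1\geq u_2/v_2$. The number $c=(u_1u_2/v_1v_2)^{1/2}$ lies between these two ratios.

Apply Proposition \ref{prop:sign} to $w=u-cv$, with $a=1$ and $b=c$, and integrate in $y$. Since
$\int w^-d\nu\geq cv_2-u_2$, we get
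\[
\int\psi(|x-y|,t)^2\,d\nu(y)\geq\frac{(u_1-cv_1)(cv_2-u_2)}c
=\big(\sqrt{u_1v_2}-\sqrt{u_2v_1}\big)^2 .
\]
This gives \eqref{eq:two}, and also \eqref{eq:intro-two} when $\nu$ is a Dirac mass.
\end{proof}

\begin{corollary}\label{cor:ratio}
For any open set $\Omega$, $u_0\in L^\infty(\Omega)$, $x,y\in\Omega$ and $t>0$,
\begin{equation}\label{eq:ratio}
\sqrt{m(x,t)m(y,t)}\,\Big|\frac{u(x,t)}{m(x,t)}-\frac{u(y,t)}{m(y,t)}\Big|
\leq2\psi(|x-y|,t)\|u_0\|_\infty\leq\frac{|x-y|}{\sqrt{\pi t}}\|u_0\|_\infty .
\end{equation}
In particular $m|\nabla(u/m)|\leq\|u_0\|_\infty/\sqrt{\pi t}$.
\end{corollary}

\begin{proof}
Assume that $\|u_0\|_\infty=1$ and that the two quotients differ. Let $c\in(-1,1)$ be their mean, and
apply Proposition \ref{prop:sign} to $w=u-cm$. Here $ab=(1-c)(1+c)\leq1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\hole$ be any closed subset of the hyperplane $\{x_1=0\}$, possibly empty, and let $y$ be the
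mirror image of $x$. The solution with datum $\operatorname{sign}x_1$ is $\erf(x_1/2\sqrt t)$, and it
gives equality in the first inequality of \eqref{eq:ratio}. The characteristic functions of the two
half-spaces give equality in \eqref{eq:intro-two}.

If $\hole$ is the hyperplane with a bounded circular aperture, then $\Omega$ is connected and $m$ is
of order $t^{-1/2}$, see \cite{CMS99}. The two quotients in \eqref{eq:ratio} then stay apart.

If $\hole$ is the whole hyperplane, with Neumann conditions, the two characteristic functions are
stationary solutions. So \eqref{eq:intro-two} fails in that setting.
\end{remark}

\section{Existence and nonexistence of the asymptotic profile}\label{sec:profile}

Taking $y=0$ in \eqref{eq:ratio}, and the supremum over $\|u_0\|_\infty\leq1$, we obtain
\begin{equation}\label{eq:rankone}
\|k(x,\cdot,t)-\Phi_t(x)k(0,\cdot,t)\|_1\leq|x|\sqrt{\frac{\Phi_t(x)}{\pi t}} .
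\end{equation}
We first use this to relate the quotients in \eqref{eq:davies} to $\Phi_t$.

\begin{lemma}\label{lem:kernel}
Let $t\to\infty$ along a sequence on which $\sqrt t\,m(2t)/(\log t)^{N/4}\to\infty$. Then, for all
$x,y\in\Omega$,
\[
\frac{k(x,y,4t)}{k(0,0,4t)}-\Phi_t(x)\Phi_t(y)\to0 .
\]
\end{lemma}

\begin{proof}
Let $K=k(0,\cdot,2t)$. By \eqref{eq:harnack}, $\Phi_t(x)$ is bounded in $t$. The operator
$S(t):L^1\to L^2$ has norm at most $t^{-N/4}$, so \eqref{eq:rankone} gives
\[
\|k(x,\cdot,2t)-\Phi_t(x)K\|_2\leq C_x\,t^{-N/4-1/2}.
\]
The integral of $G(\cdot,2t)$ over $|z|>4\sqrt{t\log t}$ is $O(1/t)=o(m(2t))$. Hence
$\|K\|_2\geq c\,m(2t)(t\log t)^{-N/4}$, by the Cauchy--Schwarz inequality. It follows that
$k(x,\cdot,2t)=\Phi_t(x)K+o(\|K\|_2)$ in $L^2$, and likewise for $y$. The scalar product of these
two functions is $k(x,y,4t)$, and $\|K\|_2^2=k(0,0,4t)$.
\end{proof}

The next result produces the profile from a lower bound on the mass alone. All of its hypotheses
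follow from \eqref{eq:intro-mass}.

\begin{theorem}\label{thm:profile}
Assume that
\[
\delta(t):=\int_t^\infty\frac{ds}{s^{3/2}\,m(s)}<\infty,\qquad t>0 .
\]
\begin{enumerate}
\item As $t\to\infty$, $\Phi_t$ converges, uniformly on bounded subsets of $\Omega$, to a positive
harmonic function $\Phi\leq C(1+|x|)^2$. This function tends to zero at every regular point of
$\partial\Omega$, and $S(t)\Phi=\Phi$ for all $t>0$.
\item Let $t\geq1$. If $u_0\in L^\infty(\Omega)$, then
\begin{equation}\label{eq:bounded}
\frac{|u(x,t)-\Phi(x)u(0,t)|}{m(t)}\leq C(1+|x|)^2\,\delta(t)\,\|u_0\|_\infty,\qquad x\in\Omega .
\end{equation}
If $(1+|x|)^2u_0\in L^1(\Omega)$ and $M=\int u_0\Phi$, then
\begin{equation}\label{eq:integrable}
\frac{\|u(t)-Mk(0,\cdot,t)\|_1}{m(t)}\leq C\,\delta(t)\int(1+|x|)^2|u_0| .
\end{equation}
\item If in addition $\sqrt t\,m(t)/(\log t)^{N/4}\to\infty$, then
$k(x,y,t)/k(0,0,t)\to\Phi(x)\Phi(y)$ for all $x,y\in\Omega$.
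\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $t\leq T\leq2t$. Apply \eqref{eq:two} with $u_0=m(\cdot,T-t)$, $v_0=1$ and $\nu$
the Dirac mass at $0$. After division by $\sqrt{m(t)m(T)}\geq m(2t)$, it reads
\[
\big|\sqrt{\Phi_T(x)}-\sqrt{\Phi_t(x)}\big|\leq\frac{|x|}{\sqrt{4\pi t}\;m(2t)}
\leq|x|\int_{2t}^{4t}\frac{ds}{s^{3/2}m(s)} .
\]
Summing over dyadic intervals,
\[
\big|\sqrt{\Phi_T(x)}-\sqrt{\Phi_t(x)}\big|\leq|x|\,\delta(t)\qquad\text{for all }T\geq t .
\]
Since $\Phi_1\leq1/m(1)$, the limit $\Phi$ exists, and for $t\geq1$
\begin{equation}\label{eq:Phirate}
\Phi_t(x)\leq C(1+|x|)^2,\qquad|\Phi_t(x)-\Phi(x)|\leq C(1+|x|)^2\delta(t).
\end{equation}
Each $\Phi_t$ tends to zero at regular boundary points, hence so does $\Phi$.

\medskip\noindent{\bf Step 2.} As $m$ is nonincreasing,
\begin{equation}\label{eq:deltalow}
\delta(t)m(t)\geq2t^{-1/2}.
\end{equation}
So $m$ does not decay exponentially, and there are $t_n\to\infty$ with $m(t_n+1)/m(t_n)\to1$. For
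$0<s\leq1$ we have
\[
S(s)\Phi_{t_n}=\frac{m(t_n+s)}{m(t_n)}\,\Phi_{t_n+s}.
\]
By \eqref{eq:Phirate} and dominated convergence, $S(s)\Phi=\Phi$ for $s\leq1$, and then for all $s$.
Thus $\Phi$ is harmonic. It is positive because $\Phi(0)=1$ and $\Omega$ is connected. This proves
(i).

\medskip\noindent{\bf Step 3.} From \eqref{eq:rankone}, \eqref{eq:Phirate} and \eqref{eq:deltalow},
\[
\int|k(x,y,t)-\Phi(x)k(0,y,t)|\,dy\leq C(1+|x|)^2\delta(t)m(t).
\]
Integrating the difference of kernels against $u_0(y)$ gives \eqref{eq:bounded}, and integrating it
against $u_0(x)$ gives \eqref{eq:integrable}. Part (iii) follows from (i) and Lemma
\ref{lem:kernel}.
\end{proof}

When the decay is slower than $t^{-1/2}$ at every scale, the mass can be read from the growth of the
profile. For Lipschitz and inner uniform domains this relation is proved in \cite{Var,GS}. Here no
geometric assumption is made. Define
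\[
L(t)=\sup_{|x|\leq\sqrt t}\Phi(x).
\]

\begin{proposition}\label{prop:growth}
Assume that $m(T)\geq c\,(t/T)^a\,m(t)$ for $T\geq t\geq1$, where $0<a<1/2$. Then, for $t\geq1$,
\[
\delta(t)m(t)\leq Ct^{-1/2}\qquad\text{and}\qquad c\leq m(t)L(t)\leq C .
\]
Moreover, for $T\geq t\geq1$ and $x\in\Omega$ with $|x|\leq R\sqrt t$,
\begin{equation}\label{eq:parabolic}
\Big|\sqrt{m(t)\Phi(x)}-\sqrt{r(T)}\Big|\leq C_R\Big(\frac tT\Big)^{\frac12-a},
\qquad\text{where }r(T)=\frac{m(x,T)\,m(t)}{m(T+t)} .
\end{equation}
\end{proposition}

\begin{proof}
Integrating the hypothesis gives the bound on $\delta$, and also $\bar m(t)\leq Cm(t)$. Let
$d\nu=k(0,y,t)\,dy/m(t)$. Then $m(\nu,T)=m(T+t)/m(t)$, and $\int|x-y|^2d\nu\leq C_Rt$ by
\eqref{eq:moment}. Apply \eqref{eq:two} at time $T$, with $u_0=m(\cdot,T)$ and $v_0=1$. Dividing by
$\sqrt{m(\nu,T)m(\nu,2T)}\geq m(3T)/m(t)$, we find
\[
\big|\sqrt{r(2T)}-\sqrt{r(T)}\big|\leq C_R\sqrt{\frac tT}\,\frac{m(t)}{m(3T)}
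\leq C_R\Big(\frac tT\Big)^{\frac12-a}.
\]
As $T\to\infty$ we have $m(T+t)/m(T)=S(t)\Phi_T(0)\to1$, and so $r(T)\to m(t)\Phi(x)$. Summing over
$T,2T,4T,\dots$ gives \eqref{eq:parabolic}. The choice $T=t$, $R=1$ gives $m(t)L(t)\leq C$.

For the lower bound let $\rho\geq1$. If $|y|>\rho\sqrt t$, then
\[
\Phi(y)\leq\frac C{m(|y|^2)}\leq\frac{C}{m(t)}\Big(\frac{|y|^2}t\Big)^a
\leq C\rho^{2a-2}\frac{|y|^2}{t\,m(t)} .
\]
Hence, by \eqref{eq:moment},
\[
1=\int k(0,y,t)\Phi(y)\,dy\leq m(t)L(\rho^2t)+C\rho^{2a-2}.
\]
Fix $\rho$ so that the last term is at most $1/2$. Since $m(\rho^2t)\geq c\,m(t)$, we obtain
$mL\geq c$ on $[\rho^2,\infty)$. On $[1,\rho^2]$ this follows from $L\geq\Phi(0)=1$.
\end{proof}

Now we show that the exponent $1/2$ cannot be improved. The idea of two ends that dominate in turn
is taken from the counterexamples of \cite{Koz,Li}. In the plane we realise it by bending a straight
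wall slightly, to one side and then to the other. The gain of one end is of first order in the angle,
while the combined loss of the two ends is of second order.

\begin{theorem}\label{thm:counter}
For each $N\geq2$ there is a simply connected domain $\Omega\subset\RN$ such that
$m(t)\geq ct^{-1/2}$ for $t\geq1$ and, for some $x\in\Omega$, neither $m(x,t)/m(t)$ nor
$k(x,0,t)/k(0,0,t)$ converges as $t\to\infty$.
\end{theorem}

\begin{proof}
It is enough to treat $N=2$. Indeed, passing to $\Omega\times\R^{N-2}$ leaves $m$ unchanged and
multiplies $k$ by a Gaussian kernel.

\medskip\noindent{\bf Step 1.} Let $g$ be a smooth function on $\R$ with $g(\xi)=0$ for $\xi\leq1$
and $g(\xi)=\eps\,\xi^{1/4}\sin(\log\xi)$ for $\xi\geq2$. Then $g'$ and $g''$ belong to $L^2(\R)$ and
tend to zero. Taking $\eps>0$ small, we may assume that both are uniformly small. The curve
\[
\Gamma=\{0\}\cup\big\{e^{\xi\pm i\frac\pi2(1+g'(\xi))}:\xi\in\R\big\}\subset\mathbb C
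\]
is then a Lipschitz graph over the imaginary axis. It separates the plane into two domains
$D_\pm\ni\pm1$, whose angular widths on $|z|=e^\xi$ are $\theta_\pm(\xi)=\pi(1\pm g'(\xi))$. We take
$\hole=\Gamma\setminus B_1$. Thus $\Omega$ consists of $D_+$, $D_-$ and the segment $(-i,i)$, and it
is simply connected.

Since $g'\in L^2$, we have $\pi\int_0^\xi ds/\theta_\pm(s)=\xi\mp g(\xi)+O(1)$. Let $h$ be positive
and harmonic in $D_\pm$, continuous in its closure, and zero on $\hole$. By Theorem \ref{thm:war} and
the comment following it,
\begin{equation}\label{eq:hgrowth}
h(z)\leq C|z|\,e^{\mp g(\log|z|)},\qquad z\in D_\pm,\ |z|\geq1 .
\end{equation}
Theorem \ref{thm:var}, applied to $D_\pm\subset\Omega$, now gives
$m(\pm1,t)\geq c\,t^{-1/2}e^{\pm g(\log\sqrt t)}$. By \eqref{eq:harnack},
\begin{equation}\label{eq:masslow}
m(t)\geq c\,t^{-1/2}e^{|g(\log\sqrt t)|}\geq c\,t^{-1/2},\qquad t\geq1 .
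\end{equation}

\noindent{\bf Step 2.} Let $\varphi$ map $\Omega$ conformally onto the right half-plane, sending the
prime ends at infinity of $D_+$ and $D_-$ to $\infty$ and $0$ respectively. Let $h_+$ and $h_-$ be the
multiples of $\Real\varphi$ and $\Real(1/\varphi)$ with $h_\pm(0)=1$. These are two different positive
harmonic functions which vanish continuously on $\hole$. The function $h_\pm$ is bounded in $D_\mp$
and satisfies \eqref{eq:hgrowth} in $D_\pm$. Since the growth is polynomial,
$h_\pm(X_{t\wedge\tau_\hole})$ is a martingale, that is, $S(t)h_\pm=h_\pm$.

\medskip\noindent{\bf Step 3.} Let $t\to\infty$ along the sequence on which
$\sin(\log\log\sqrt t)=1$. There $\gamma:=g(\log\sqrt t)=\eps(\log\sqrt t)^{1/4}$, so $e^\gamma$ grows
faster than every power of $\log t$. By \eqref{eq:hgrowth} and $g'(\xi)=O(\xi^{-3/4})$,
\[
A:=\sup_{|z|\leq\sqrt t\log t}h_+(z)\leq C\sqrt t\,(\log t)\,e^{-\gamma}.
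\]
Let $v=S(t)\min\{h_+,A\}$. For fixed $x$,
\[
0\leq h_+(x)-v(x)\leq\int_{|z|>\sqrt t\log t}G(x-z,t)h_+(z)\,dz\to0 .
\]
Apply \eqref{eq:two} to the data $1$ and $\min\{h_+,A\}/A$, and use \eqref{eq:masslow}. This gives
\[
\Big|\sqrt{\Phi_t(x)v(0)}-\sqrt{v(x)}\Big|^2\leq\frac{|x|^2A}{4\pi t\,m(t)}
\leq C|x|^2(\log t)\,e^{-2\gamma}\to0 .
\]
Hence $\Phi_t(x)\to h_+(x)$ along this sequence. By \eqref{eq:masslow}, Lemma \ref{lem:kernel}
applies, and so $k(x,0,4t)/k(0,0,4t)\to h_+(x)$ as well.

Along the sequence on which $\sin(\log\log\sqrt t)=-1$, the same argument shows that both quotients
tend to $h_-(x)$. It remains to choose $x$ with $h_+(x)\neq h_-(x)$.
\end{proof}

\section{Comparison with the solutions in the whole space}\label{sec:free}

Theorem \ref{thm:profile} reduces the local behaviour of a bounded solution to the single function
$u(0,t)$. We now find out when this function can be computed from the solution in $\RN$. The
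capacity $\Capa$ is that of $H^1(\RN)$, see Appendix \ref{app:cap}.

\begin{definition}
The hole has \emph{zero capacity density at infinity} if
$\Capa(r^{-1}\hole\cap\overline{B_1})\to0$ as $r\to\infty$.
\end{definition}

For $N\geq3$ this says that the Newtonian capacity of $\hole\cap\overline{B_r}$ is $o(r^{N-2})$. It
holds, for instance, for a union of closed unit balls with $o(r^{N-2})$ centres in $B_r$. In any
dimension it holds if the sets $r^{-1}\hole$ accumulate only on a subspace of codimension two. So
compact sets qualify, and so do circular cylinders and solid paraboloids in $\R^3$. The condition
allows all the mass to be lost through the hole.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item The hole has zero capacity density at infinity.
\item $m(2t)/m(t)\to1$ as $t\to\infty$.
\item $\limsup_{t\to\infty}t^am(t)>0$ for some $a>0$, and for every $u_0\in L^\infty(\Omega)$
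\[
\frac{u(0,t)}{m(t)}-u_\RN(0,t)\to0\qquad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cap}, statement (i) is equivalent to
\begin{equation}\label{eq:eta}
\eta_R(t):=t^{-N/2}\int_{|y|\leq R\sqrt t}\big(1-m(y,t)\big)\,dy\to0\qquad\text{for every }R>0 .
\end{equation}
We write $f_t=k(0,\cd,t)/m(t)$ and $G_t=G(\cdot,t)$, and we use the identity
\begin{equation}\label{eq:loss}
m(x,t)-m(x,2t)=\int k(x,y,t)\big(1-m(y,t)\big)\,dy .
\end{equation}

\noindent{\bf Step 1: (i) implies (ii).} Let $x\in\Omega$ with $|x|\leq R\sqrt t$, and split
\eqref{eq:loss} at $|y-x|=\rho\sqrt t$. By \eqref{eq:sup} and \eqref{eq:moment}, the integral is at
most $(2\eta_{R+\rho}(t)+2N\rho^{-2})\,\bar m(x,t)$. Taking the infimum over $\rho$, we find
$\eps_R(t)\to0$ such that
\begin{equation}\label{eq:smallloss}
m(x,t)-m(x,2t)\leq\eps_R(t)\,\bar m(x,t),\qquad|x|\leq R\sqrt t .
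\end{equation}
Let $q=m/\bar m$. Since $\bar m(x,2t)\leq\frac12(\bar m(x,t)+m(x,t))$, we obtain
\begin{equation}\label{eq:q}
q(x,2t)\geq\frac{2q(x,t)}{1+q(x,t)}-2\eps_1(t),\qquad|x|\leq\sqrt t .
\end{equation}
Choose $t_0$ so large that $\eps_1(t)\leq1/12$ for $t\geq t_0$, and that $m(y,2t_0)\geq1/2$ for some
$y$ with $|y|\leq\sqrt{t_0}$. This is possible by \eqref{eq:eta}. Then $q(y,t)\geq1/2$ on
$[t_0,2t_0]$, and by \eqref{eq:q} for all $t\geq t_0$. By \eqref{eq:harnack} it follows that
$\bar m(t)\leq Cm(t)$ for $t\geq t_0$. Now \eqref{eq:smallloss} with $x=0$ gives (ii).

\medskip\noindent{\bf Step 2: (ii) implies (i) and (iii).} Being monotone, $m$ is slowly varying.
Hence $\bar m\sim m$ and $t^am(t)\to\infty$ for every $a>0$, see \cite[Chapter 1]{BGT}. Letting
$t\to\infty$ and then $\eps\to0$ in \eqref{eq:gauss}, we get
\begin{equation}\label{eq:L1}
\|f_t-G_t\|_1\to0 .
\end{equation}
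This gives (iii). Together with \eqref{eq:loss} it also gives $\int G_t(y)(1-m(y,t))\,dy\to0$, and so
\eqref{eq:eta} holds.

\medskip\noindent{\bf Step 3: (iii) implies \eqref{eq:L1}.} Along any sequence $t\to\infty$ we have
$f_t-G_t\to0$ weakly in $L^1(\Omega)$. By the Dunford--Pettis theorem, given $\eps>0$ there is $r$ such
that $\int_{\Omega\setminus B_r}|f_t-G_t|\leq\eps$ along the sequence. Clearly $\int_{B_r}G_t\to0$.
Testing with the characteristic function of $\Omega\cap B_r$ gives $\int_{B_r}f_t\to0$. Testing with
$u_0=1$ gives $\int_\hole G_t\to0$. This proves \eqref{eq:L1}.

\medskip\noindent{\bf Step 4: (iii) implies (ii).} Let $\beta(t)=\log\big(m(t/2)/m(2t)\big)$. If
$\beta(t)\to\infty$, then $m$ decays faster than every power. So there are $B>0$ and $t_n\to\infty$
with $\beta(t_n)\leq B$.

Let $t\to\infty$ within the set $\{\beta\leq B\}$, and let $\sigma\in[t,2t]$ and $s\in[t/4,2t]$. By
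\eqref{eq:sup}, $\|f_\sigma\|_\infty\leq e^Bt^{-N/2}$. Hence, by \eqref{eq:L1},
\[
\Big|\int f_\sigma f_s-\int G_\sigma G_s\Big|
\leq\|f_\sigma\|_\infty\|f_s-G_s\|_1+\|G_s\|_\infty\|f_\sigma-G_\sigma\|_1=o(t^{-N/2}).
\]
By symmetry and the semigroup property, this means that
\begin{equation}\label{eq:diag}
k(0,0,\sigma+s)=(1+o(1))\,m(\sigma)m(s)\,G(0,\sigma+s).
\end{equation}
Compare the choices $(\sigma,s)=(t,(j+1)t/4)$ and $(\sigma,s)=(5t/4,jt/4)$. We obtain
\[
\log\frac{m(jt/4)}{m((j+1)t/4)}=\log\frac{m(t)}{m(5t/4)}+o(1),\qquad j=1,\dots,7 .
\]
The left-hand sides add up to $\beta(t)$ for $j=2,\dots,7$, and to $\beta(t/2)$ for $j=1,2,3$.
Therefore, given $0<\eps<B/2$, there is $T$ such that
\[
t\geq T\ \text{ and }\ \beta(t)\leq B\quad\Longrightarrow\quad
\beta(t/2)\leq\tfrac12\beta(t)+\eps\leq B .
\]
Now fix any $t\geq T$. For large $n$, choose $i$ with $t'=2^{-i}t_n\in[t,2t)$. Iterating downwards
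from $t_n$ gives
\[
0\leq\log\frac{m(t)}{m(2t)}\leq\beta(t')\leq2^{-i}B+2\eps .
\]
Since $i\to\infty$ with $n$, and $\eps$ is arbitrary, (ii) follows.
\end{proof}

For these holes we can give the leading term at bounded distances and in the whole parabolic region.

\begin{theorem}\label{thm:free}
Assume that the hole has zero capacity density at infinity. Then all the conclusions of Theorem
\ref{thm:profile} hold, and $m(t)L(t)\to1$. Moreover, the following limits hold as $t\to\infty$.
\begin{enumerate}
\item For every $R>0$, uniformly for $\|u_0\|_\infty\leq1$,
\begin{gather}
\sup_{x\in\Omega,\ |x|\leq R\sqrt t}\Big|u(x,t)-\frac{\Phi(x)}{L(t)}\,u_\RN(x,t)\Big|\to0,
\label{eq:far}\\
\sup_{x\in\Omega,\ |x|\leq R}\big|L(t)u(x,t)-\Phi(x)u_\RN(0,t)\big|\to0 .\label{eq:near}
\end{gather}
\item If $(1+|x|)^2u_0\in L^1(\Omega)$ and $M=\int u_0\Phi$, then $\|L(t)u(t)-MG(\cdot,t)\|_1\to0$.
\item $(4\pi t)^{N/2}L(t)^2\,k(x,y,t)\to\Phi(x)\Phi(y)$ for all $x,y\in\Omega$.
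\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equiv}, $m$ is slowly varying. So Theorem \ref{thm:profile} applies, and
Proposition \ref{prop:growth} applies with $a=1/4$. In Steps 1 and 2 all limits are uniform for
$x\in\Omega$ with $|x|\leq R\sqrt t$.

\medskip\noindent{\bf Step 1.} From \eqref{eq:smallloss} and $\bar m\leq1$,
\begin{equation}\label{eq:flat}
m(x,2^jt)-m(x,t)\to0\qquad\text{for each fixed }j\in\mathbb Z .
\end{equation}
Take $\eps=2^{-j}$ in \eqref{eq:gauss}, and let $t\to\infty$ and then $j\to\infty$. We obtain
\begin{equation}\label{eq:mfree}
\sup_{\|u_0\|_\infty\leq1}|u(x,t)-m(x,t)u_\RN(x,t)|\to0 .
\end{equation}

\noindent{\bf Step 2.} Take $T=2^jt$ in \eqref{eq:parabolic}, with $j\geq0$. For fixed $j$ we have
$r(T)-m(x,t)\to0$, by \eqref{eq:flat} and slow variation. The right-hand side of
\eqref{eq:parabolic} is $C_R2^{-j/4}$. Therefore
\begin{equation}\label{eq:mPhi}
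m(t)\Phi(x)-m(x,t)\to0 .
\end{equation}
By \eqref{eq:eta}, $\sup_{|x|\leq\sqrt t}m(x,t)\to1$. Hence $m(t)L(t)\to1$, and \eqref{eq:far} follows
from \eqref{eq:mfree} and \eqref{eq:mPhi}.

\medskip\noindent{\bf Step 3.} We may now replace $1/m(t)$ by $L(t)$. Then \eqref{eq:near} follows from
\eqref{eq:bounded} and \eqref{eq:L1}, and (ii) follows from \eqref{eq:integrable} and \eqref{eq:L1}.
Finally, $\beta$ is bounded, so \eqref{eq:diag} holds as $t\to\infty$. With $\sigma=s$ it gives
$k(0,0,t)\sim m(t)^2(4\pi t)^{-N/2}$. Together with Theorem \ref{thm:profile}(iii), this proves (iii).
\end{proof}

\begin{remark}
Oscillations of the kind found in \cite{VZ} and \cite[Theorem 4.4]{DR2} therefore occur outside all
these holes, after multiplication by $L(t)$. Indeed, by \eqref{eq:near} the locally uniform limit
points of $L(t)u(\cdot,t)$ are exactly the functions $c\,\Phi$ with
\[
\liminf_{t\to\infty}u_\RN(0,t)\leq c\leq\limsup_{t\to\infty}u_\RN(0,t).
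\]
\end{remark}

\appendix

\section{Capacity and hitting probabilities}\label{app:cap}

For a compact set $E$, let $\Capa(E)$ be the infimum of $\int(|\nabla\phi|^2+\phi^2)$ over all
$\phi\in C_c^\infty(\RN)$ with $\phi\geq1$ on $E$. The corresponding equilibrium potential is
$\mathbb E_ye^{-\tau_E}$ for almost every $y$, and its integral over $\RN$ equals $\Capa(E)$, see
\cite{PS}. Thus
\[
\Capa(E)=\int_0^\infty e^{-s}W_E(s)\,ds,\qquad W_E(s)=\int_\RN\Prob_y(\tau_E\leq s)\,dy .
\]
The function $W_E$ is nondecreasing and subadditive, and so
\begin{equation}\label{eq:capW}
e^{-1}W_E(1)\leq\Capa(E)\leq2W_E(1).
\end{equation}

\begin{lemma}\label{lem:cap}
The hole has zero capacity density at infinity if and only if \eqref{eq:eta} holds.
\end{lemma}

\begin{proof}
Let $\hole_t=t^{-1/2}\hole$. By scaling, $\eta_R(t)=\int_{B_R}\Prob_y(\tau_{\hole_t}\leq1)\,dy$.

Assume that the density is zero. For each $\rho\geq1$ we have
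$\Capa(\hole_t\cap\overline{B_\rho})\leq\rho^N\Capa(\hole_{\rho^2t}\cap\overline{B_1})\to0$. Also
\[
\eta_R(t)\leq W_{\hole_t\cap\overline{B_\rho}}(1)+\int_{B_R}\Prob_y(\tau_{\RN\setminus B_\rho}\leq1)\,dy .
\]
Using \eqref{eq:capW}, let $t\to\infty$ and then $\rho\to\infty$. Conversely,
\[
W_{\hole_t\cap\overline{B_1}}(1)\leq\eta_R(t)+\int_{|y|>R}\Prob_y(\tau_{\overline{B_1}}\leq1)\,dy ,
\]
and we let $t\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Two known estimates}

The following results are used only in Theorem \ref{thm:counter}.

\begin{theorem}[Warschawski \cite{War}]\label{thm:war}
Let $\theta\in C^1(\R)$ lie between two positive constants, with $\theta'\in L^2(\R)$ and
$\theta'\to0$ at infinity. Let $F$ map $\{\xi+i\eta:|\eta|<\theta(\xi)/2\}$ conformally onto
$\{|\operatorname{Im}F|<\pi/2\}$, with $\Real F\to\pm\infty$ as $\xi\to\pm\infty$. Then, uniformly in
$\eta$,
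\[
\Real F(\xi+i\eta)=\pi\int_0^\xi\frac{ds}{\theta(s)}+O(1)\qquad\text{as }\xi\to+\infty .
\]
\end{theorem}

For $\theta=\theta_\pm$, the function $\zeta=e^{F(\log(\pm z))}$ maps $D_\pm$ onto the right
half-plane. A positive harmonic function in that half-plane, with continuous and compactly supported
boundary values, is a multiple of $\Real\zeta$ plus a bounded function. This gives
\eqref{eq:hgrowth}.

\begin{theorem}[Varopoulos \cite{Var}; see also {\cite[Chapter 5]{GS}}]\label{thm:var}
Let $D$ be the region above a Lipschitz graph, in the direction of the unit vector $e$. Let $H$ be
positive and harmonic in $D$ and vanish continuously on $\partial D$. Then
\[
\Prob_x(\tau_{\partial D}>t)\geq c\,\frac{H(x)}{H(x+\sqrt t\,e)},\qquad x\in D,\ t>0 .
\]
\end{theorem}

\end{document}
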